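\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\nn{\mathfrak{N}}
\def\bo{\boldsymbol{\omega}}
\def\bO{\boldsymbol{\Omega}}
\def\bi{\boldsymbol{\iota}}
\def\bbC{\mathbb{C}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\mX{\mathcal{X}}

\begin{document}

\title{On the decomposition of motions and the bearing surfaces of the Kovalevskaya top in two constant fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the second critical subsystem of the Kovalevskaya top in two constant fields, both hodographs of the angular velocity lie on surfaces. These surfaces are known in parametric form and from pictures, and the motion has been described by two partial periodic motions. We prove that a motion of this subsystem is a composition of finitely many periodic motions only if it is itself periodic. Outside an algebraic hypersurface of integral constants, such a composition is also impossible for the three-frequency motions of the whole system and for the two-frequency motions of the classical top. We obtain the irreducible equation, of degree 24, of the surface bearing the moving hodograph and find all its singular points. Generically they are 4, 8, 12, 16, 20 or 36 Whitney umbrellas, and the six known cases split into fifteen. For the surface bearing the fixed hodograph we give explicit equations of the singular points.
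\end{abstract}

\tableofcontents

\section*{Introduction}

There are two classical ways to picture the rotation of a rigid body. L.\,Poinsot \cite{Po} made the moving hodograph of the angular velocity roll over the fixed one. C.\,G.\,J.\,Jacobi \cite{Ja} showed that a typical motion in the Euler case is a periodic motion followed by a uniform rotation. In the Lagrange case the Euler angles give a similar composition with three periodic factors.

P.\,V.\,Kharlamov \cite{Kh64} turned the first picture into a general method. When a motion has two frequencies, its moving hodograph fills a surface. For the classical Kovalevskaya top such surfaces were classified by I.\,N.\,Gashenenko \cite{Ga}. G.\,V.\,Gorr and E.\,K.\,Shchetinina \cite{GS} applied a modified Poinsot method to special motions of this top.

The Kovalevskaya top in two constant fields is integrable, as shown by A.\,G.\,Reyman and M.\,A.\,Semenov-Tian-Shansky \cite{RS}, and has three degrees of freedom. M.\,P.\,Kharlamov \cite{Kh02} found its four-dimensional critical subsystem $\nn$, on which the variables were separated in \cite{KS04}. The work closest to ours is that of I.\,I.\,Kharlamova and A.\,Yu.\,Savushkin \cite{KS15}. They parametrized the surfaces bearing both hodographs of $\nn$ and drew one pair of surfaces for each of the six regions (cameras) of the integral constants. They also described the motion as a superposition of two periodic partial motions, each obtained by freezing one separation variable.

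That description leaves two questions. The first is whether the superposition can be made an actual composition of periodic motions, as in Jacobi's theorem. The second is whether the camera determines the type of the surface.

In this paper we show that both answers are negative and replace the pictures by exact statements. We determine all motions of $\nn$ that are compositions of periodic motions, with any number of factors and any periods. The obstruction is the curvature of the set of complex poles of the solution. It is also present outside $\nn$, in the whole system and in the classical top. We then find the minimal equation of the surface bearing the moving hodograph, classify its singular points, and obtain new separating curves inside the cameras. For the fixed hodograph we locate the singular points but do not count them all.

\section{The explicit solution}\label{s1}

We recall the results of \cite{KS04,KS15} in a shortened notation. The inertia tensor is $\mathrm{diag}\{2,2,1\}$. The orthogonal unit vectors $\boldsymbol{\alpha},\boldsymbol{\beta}$ of the force fields are the first two rows of the orientation matrix $Q$, and the energy is
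\[
H=\omega_1^2+\omega_2^2+\tfrac12\omega_3^2-a\alpha_1-b\beta_2,\qquad a>b>0.
\]
The angular velocity has components $\bo$ in the body and $\bO=Q\bo$ in space. Put $p^2=a^2+b^2$ and $r^2=a^2-b^2$.

On $\nn$ there are two integral constants $h,m$. Define $\ell\geqslant0$ by $\ell^2=2p^2m^2+2hm+1$. For the separation variables $|s_1|\geqslant a$, $|s_2|\leqslant b$ put
\[
\begin{gathered}
d=s_1-s_2,\qquad u_i=\ell-2ms_i,\qquad G_1^2=s_1^2-a^2,\qquad G_2^2=b^2-s_2^2,\\
F_1^2=\frac{1-u_1^2}{m},\quad F_2^2=\frac{u_2^2-1}{m},\quad \Psi=\frac{u_1u_2-1}{m},\quad S=F_1G_2+F_2G_1 .
\end{gathered}
\]
The three fractions have finite limits as $m\to0$. The motions of $\nn$ are given by
\begin{equation}\label{sol}
2\dot s_i=F_iG_i,\qquad \bo=\frac1{2d}\,(ru_1F_2,\ ru_2F_1,\ -2S),\qquad Q=Q''Q',
\end{equation}
where
\[
\begin{gathered}
Q'=\frac1{2d}\begin{pmatrix}-\Psi&-F_1F_2&0\\F_1F_2&-\Psi&0\\0&0&2d\end{pmatrix},\\
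Q''=\frac1{abd}\begin{pmatrix}b(a^2-s_1s_2)&bG_1G_2&brG_1\\-aG_1G_2&a(b^2-s_1s_2)&arG_2\\rs_2G_1&-rs_1G_2&b^2s_1-a^2s_2\end{pmatrix}.
\end{gathered}
\]
In particular, $a\alpha_3=rG_1/d$ and $b\beta_3=rG_2/d$. Since $u_2-u_1=2md$, we have
\begin{equation}\label{id}
\begin{gathered}
F_1^2+F_2^2=2d(u_1+u_2),\qquad u_1F_2^2+u_2F_1^2=2d(u_1u_2+1),\\
2du_1-F_1^2=F_2^2-2du_2=\Psi .
\end{gathered}
\end{equation}

Let $\Gamma_i$ be the curve of the triples $(s_i,F_i,G_i)$. For $m<0$ the real curve $\Gamma_1$ includes points with $s_1=\infty$. At these points the ratios $s_1/d$, $u_1/d$, $F_1/d$, $G_1/d$ are analytic and non-zero. A regular integral manifold is the real part of $\Gamma_1\times\Gamma_2$.

Put $A=2|m|a$ and $B=2|m|b$. The cameras are listed in Table~1. A subscript shows the sign of $m$; in the cameras III, V and VI we have $m<0$. The letters show which radical vanishes at each of the two ends of the oscillation segment of $s_i$.

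\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\multicolumn{5}{r}{\small Table 1}\\\hline
Camera&Conditions&Ends for $s_1$&Ends for $s_2$&Tori\\\hline
I$_\pm$&$|\ell-1|<B,\ A<\ell+1$&$FG$&$FG$&1\\
II$_\pm$&$B<\pm(\ell-1)<A<\ell+1$&$FG$&$GG$&2\\
III&$|\ell-1|<B<\ell+1<A$&$GG$&$FG$&2\\
IV$_\pm$&$A<\pm(\ell-1)$&$FF$&$GG$&4\\
V&$B<1-\ell,\ \ell+1<A$&$GG$&$GG$&4\\
VI&$\ell+1<B$&$GG$&$FF$&4\\\hline
\end{tabular}
\end{center}

Let $\partial_i$ be the time derivative along the partial motion in which only $s_i$ changes. Then $2\partial_is_i=F_iG_i$ and
\begin{equation}\label{der}
\partial_1F_1=u_1G_1,\quad 2\partial_1G_1=s_1F_1,\quad \partial_2F_2=-u_2G_2,\quad 2\partial_2G_2=-s_2F_2 .
\end{equation}
The matrix $Q'$ is the rotation about the third axis through an angle $\chi$. By \cite{KS15}, the derivatives of $\chi$ and the angular velocities of the partial motions are
\begin{equation}\label{part}
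\begin{aligned}
\partial_1\chi&=-\frac{F_2G_1}{2d},&\qquad Q'\bo_{(1)}&=\frac1{2d}(0,\ rF_1,\ -S),\\
\partial_2\chi&=-\frac{F_1G_2}{2d},&\qquad Q'\bo_{(2)}&=\frac1{2d}(-rF_2,\ 0,\ -S),
\end{aligned}
\end{equation}
and $\bo=\bo_{(1)}+\bo_{(2)}$.

\section{Decomposition of motions}\label{s2}

Each of the factors $Q',Q''$ in \eqref{sol} depends on both separation variables. We call a motion \emph{decomposable} if
\[
Q(t)=Q_1(t)Q_2(t)\cdots Q_q(t)
\]
for some $q$ and some continuous periodic functions $Q_i:\bbR\to SO(3)$ with arbitrary periods. This covers every finite chain of intermediate frames in which each frame moves periodically with respect to the preceding one.

The entries of a decomposable $Q(t)$ are polynomials in periodic functions. The factors need not be analytic, so we cannot continue them to complex time. The following lemma avoids this difficulty. Its last step is Kuratowski's free set argument \cite{Ku}. For the narrower class of sums of products of two functions of complementary groups of variables, see \cite{La}.

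\begin{lemma}\label{l1}
Let $U_0,\dots,U_q$ be connected complex manifolds, and let $E_i\subset U_i$ lie in no proper analytic subset. Let $\Phi$ be meromorphic on $\prod U_i$ and holomorphic at the points of $E=\prod E_i$. Suppose that on $E$ it equals a finite sum
\[
\Phi=\sum_j\varphi_{j0}\varphi_{j1}\cdots\varphi_{jq},
\]
where $\varphi_{ji}:E\to\bbC$ is an arbitrary function independent of the $i$-th argument. Then every irreducible component of the polar divisor of $\Phi$ is a cylinder, that is, the product of some $U_i$ and a hypersurface in the remaining factors.
\end{lemma}

\begin{proof}
Suppose that a component $D$ is not a cylinder. Take disjoint infinite sets $I_0,\dots,I_q$ of strictly increasing cardinalities, and attach to each $\iota\in I_i$ a variable $z_\iota\in U_i$. Let $\mathbb K$ be the field of meromorphic functions depending on finitely many of these variables. For every $\bi=(\iota_0,\dots,\iota_q)\in\prod I_i$ consider the equation
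\begin{equation}\label{sys}
\Phi(z_{\iota_0},\dots,z_{\iota_q})=\sum_j y_{j0}(\bi)\cdots y_{jq}(\bi).
\end{equation}
Here the unknown $y_{ji}(\bi)$ is the same for all tuples that differ only in $\iota_i$.

These equations generate a proper ideal in the ring of polynomials over $\mathbb K$ in the unknowns. Otherwise $1$ is a combination of finitely many of them. A finite product of sets $E_i$ lies in no proper analytic subset. So we can give the variables $z_\iota$ values in the sets $E_i$ at which all coefficients of this combination are holomorphic. Substituting the values of $\varphi_{ji}$ for the unknowns then gives $1=0$. Hence \eqref{sys} has a solution in some field $\mathbb L\supset\mathbb K$, and we fix one.

Let $v_{\bi}$ be the valuation on $\mathbb K$ given by the order of vanishing along the hypersurface $(z_{\iota_0},\dots,z_{\iota_q})\in D$. It is negative on the left-hand side of \eqref{sys}. Since $D$ is not a cylinder, it vanishes on each non-zero function that is independent of at least one of $z_{\iota_0},\dots,z_{\iota_q}$.

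Fix a transcendence basis $\mathcal T$ of $\mathbb L$ over $\mathbb K$. Extend $v_{\bi}$ to $\mathbb K(\mathcal T)$ by taking, for a polynomial in $\mathcal T$, the least valuation of its coefficients. Then extend it to the algebraic extension $\mathbb L$ in any way. For $y\in\mathbb L$, write the coefficients of its monic minimal polynomial over $\mathbb K(\mathcal T)$ as ratios of polynomials in $\mathcal T$. These involve the variables $z_\iota$ for only a finite set of indices, which we denote by $\operatorname{supp}y$. If some $\iota_i\notin\operatorname{supp}y$, then all non-zero coefficients of the minimal polynomial have valuation $0$, and so $v_{\bi}(y)\geqslant0$.

Now choose $\iota_q$ outside the union of the sets $\operatorname{supp}y_{jq}(\bi)$ over all $j,\iota_0,\dots,\iota_{q-1}$. This is possible because the union has cardinality at most $|I_{q-1}|$. With $\iota_q$ fixed, choose $\iota_{q-1}$ outside the union of the sets $\operatorname{supp}y_{j,q-1}(\bi)$ over all $j,\iota_0,\dots,\iota_{q-2}$. Continue down to $\iota_0$, which has to avoid a finite set. For the resulting $\bi$ every factor on the right of \eqref{sys} has non-negative valuation. This is a contradiction.
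\end{proof}

Let $f$ be an analytic function on the torus $\bbR^n/\bbZ^n$, $n\geqslant2$. We say that $f$ has a \emph{curved pole} if some germ of $f$ continues meromorphically along a path in $\bbC^n$ to a point near which the polar set is a smooth connected hypersurface not contained in a hyperplane.

\begin{lemma}\label{l2}
If $f$ has a curved pole and the components of $\nu\in\bbR^n$ are rationally independent, then $f(z^0+\nu t)$ is not a polynomial in finitely many periodic functions of $t$.
\end{lemma}

\begin{proof}
Take $z^0=0$ and suppose that $f(\nu t)=\sum_j f_{j0}(t)\cdots f_{jq}(t)$, where $f_{ji}$ has period $T_i$. We may assume that $f_{j0}=1$ and that $\bbZ T_0\nu$ is dense in the torus.

Let $\mathbb H_i$ be the closure of the subgroup $\bbZ T_i\nu$ of the torus. The set $\mathbb H_i+[0,T_i]\nu$ is closed and contains the dense line $\bbR\nu$. Therefore $\dim\mathbb H_i\geqslant n-1$. Let $L_i\subset\bbC^n$ be the complexified tangent space of $\mathbb H_i$. The tangent hyperplane of a curved pole takes infinitely many values, so at some point $z_*$ of the pole it contains none of the $L_i$.

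In the Riemann domain of the continuation, let $U_0$ be a thin connected neighborhood of a path from the initial real point to $z_*$. For $i\geqslant1$ let $U_i$ be a small ball about $0$ in $L_i$. Then $\Phi=f(z_0+\dots+z_q)$ is meromorphic on $\prod U_i$.

Let $E_i$ consist of the real points of $U_i$ congruent to $n_iT_i\nu$ for some $n_i\in\bbZ$. For $i=0$ we take only points close to the initial point. The integer $n_i$ is determined by the point. The set $E_i$ is dense in an open piece of the real part of $U_i$, so it lies in no proper analytic subset.

On $\prod E_i$ we have $\Phi=f(\nu t)$ with $t=\sum n_iT_i$, and $f_{ji}(t)$ does not depend on $n_i$. Thus Lemma~\ref{l1} applies. But at $(z_*,0,\dots,0)$ the polar divisor of $\Phi$ is smooth and transversal to every factor, so it is not a cylinder.
\end{proof}

Now consider any motion of $\nn$, with no restriction on $m$ or $\ell$. Each $s_i(t)$ is constant, is periodic, or tends to a multiple root of $F_i^2G_i^2$ as $t\to\infty$.

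A multiple root is a root of $G_i^2$. In the last case, therefore, $\alpha_3$ or $\beta_3$ tends to zero without vanishing identically. Such a function is not almost periodic, whereas the entries of a decomposable motion are. So this motion is not decomposable.

In the other cases the motion is periodic unless both $s_i$ are non-constant and have incommensurable periods. Then $\beta_3^2$ is the restriction to an irrational line of the analytic function
\[
f(t_1,t_2)=\frac{r^2\,\bigl(b^2-s_2(t_2)^2\bigr)}{b^2\,\bigl(s_1(t_1)-s_2(t_2)\bigr)^2}
\]
on the real two-dimensional torus. The functions $s_i$ are meromorphic in $\bbC$ and take all but finitely many values. Thus $f$ has a pole along the curve $s_1(t_1)=s_2(t_2)=s$. On this curve $F_1^2=-F_2^2$, and \eqref{sol} gives
\[
\Bigl(\frac{dt_2}{dt_1}\Bigr)^2=\frac{F_1^2G_1^2}{F_2^2G_2^2}=\frac{s^2-a^2}{s^2-b^2}.
\]
Since $a>b$, the slope is not constant and the pole is curved. Lemma~\ref{l2} now gives the following result.

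\begin{theorem}\label{t1}
A motion of the system $\nn$ is decomposable if and only if it is periodic.
\end{theorem}

\section{Non-critical motions}\label{s3}

The whole system has three independent commuting integrals $H,K,G$ \cite{RS}. No explicit solution is needed to apply Lemma~\ref{l2}; it is enough to exhibit one curved pole. We do so in a chart at infinity, which is a form of Kovalevskaya's Laurent expansions \cite{Ko}.

We use the variables of \cite{Kh02,Kh05}:
\[
\begin{aligned}
x_{1,2}&=(a\alpha_1-b\beta_2)\pm\mathrm i(a\alpha_2+b\beta_1),& z_{1,2}&=a\alpha_3\pm\mathrm ib\beta_3,\\
y_{1,2}&=(a\alpha_1+b\beta_2)\pm\mathrm i(a\alpha_2-b\beta_1),& w_{1,2}&=\omega_1\pm\mathrm i\omega_2,\quad w_3=\omega_3 .
\end{aligned}
\]
The complex phase space is given by
\[
z_1^2+x_1y_2=r^2,\quad z_2^2+x_2y_1=r^2,\quad x_1x_2+y_1y_2+2z_1z_2=2p^2,
\]
and
\[
H=\tfrac12w_3^2+w_1w_2-\tfrac12(y_1+y_2),\qquad K=(w_1^2+x_1)(w_2^2+x_2).
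\]
Let $X_H,X_K,X_G$ be the Hamiltonian fields, normalized so that $X_H=d/d(\mathrm it)$. We need the following components of them:
\begin{equation}\label{fields}
\begin{aligned}
X_Hx_1&=z_1w_1-x_1w_3,& X_Kx_1&=2z_1w_2(w_1^2+x_1),\\
X_Hy_1&=z_2w_1-y_1w_3,& X_Ky_1&=2z_2w_2(w_1^2+x_1),\\
2X_Hw_2&=w_2w_3+z_2,& X_Kw_2&=-(w_2^2+x_2)(w_1w_3+z_1),\\
2X_Hw_1&=-w_1w_3-z_1 .
\end{aligned}
\end{equation}
The right column follows from the brackets $\{x_1,w_2\}=z_1$, $\{y_1,w_2\}=z_2$, $\{w_1,w_2\}=w_3/2$ and $\{x_1,w_1\}=\{y_1,w_1\}=\{x_2,w_2\}=0$.

On the double cover of the domain $y_1\ne0$ put
\[
y_1=\frac1{\sigma^2},\quad x_1=\frac\lambda{\sigma^2},\quad z_2=\frac Z\sigma,\quad z_1=\zeta+\frac{\lambda Z}\sigma,\quad w_1=\frac\xi\sigma,\quad w_3=\frac W\sigma .
\]
The three constraints become
\[
x_2=r^2\sigma^2-Z^2,\qquad y_2=(2p^2-r^2\lambda)\sigma^2-2\zeta Z\sigma-\lambda Z^2
\]
and the equation of a smooth conic,
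\begin{equation}\label{conic}
\zeta^2=r^2(1+\lambda^2)-2p^2\lambda .
\end{equation}
The definitions of $H$ and $K$ become
\begin{equation}\label{WZ}
W^2=1-2\sigma\xi w_2+\sigma^2(2H+y_2),\qquad Z^2=w_2^2+\sigma^2\Bigl(r^2-\frac K{\xi^2+\lambda}\Bigr).
\end{equation}

Regard $H,K$ as coordinates and allow $\sigma=0$. In the domain $\zeta ZW(\xi^2+\lambda)\ne0$, equations \eqref{conic} and \eqref{WZ} define a smooth irreducible six-dimensional variety $\mX$. Near its hypersurface
\[
D=\{\sigma=0,\ W=1,\ Z=-w_2\}
\]
the functions $\sigma,\lambda,\xi,w_2,H,K$ are local coordinates. From \eqref{fields} we obtain
\[
\begin{aligned}
2X_H\sigma&=W-\sigma\xi Z,& X_H\lambda&=\sigma\xi\zeta,\\
2X_H\xi&=-(\xi^2+\lambda)Z-\sigma\zeta,&\qquad 2X_Hw_2&=(w_2W+Z)/\sigma .
\end{aligned}
\]
By \eqref{WZ}, the last expression is $-\xi w_2^2+O(\sigma)$. So $X_H$ is holomorphic on $D$ and transversal to it. In coordinates that straighten $X_H$, the function $G$ and the coefficients of $X_K,X_G$ are constant along trajectories. Hence they too extend holomorphically to $D$. The three fields, and the differentials of the three integrals, are independent at a general point of $D$.

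Put $\kappa=w_2^2(\xi^2+\lambda)$. On $D$ formulas \eqref{fields} give
\[
X_H\sigma=\tfrac12,\quad X_K\sigma=\kappa,\quad X_K\lambda=2\zeta w_2(\xi^2+\lambda),\quad X_Kw_2=-\frac{K\xi}{\xi^2+\lambda}.
\]
The field $Y=X_K-2\kappa X_H$ is tangent to $D$ and to the levels of the integrals. At the points of $D$ with $\xi=0$ we find
\begin{equation}\label{Y}
Y\kappa=2\lambda\zeta w_2^3\ne0 .
\end{equation}
On a level of the integrals use the times of the three flows as coordinates. The function $y_1$ has a pole along $D$, with normal direction $(X_H\sigma:X_K\sigma:X_G\sigma)$. Wherever $Y\kappa\ne0$ this direction varies, so the pole is curved.

It remains to reach this pole from a real torus. Let $\mX^\circ\subset\mX$ be a Zariski open set meeting $D$ on which the fields and the integrals are regular and independent. Let $D^\circ$ be the part of $D\cap\mX^\circ$ where $Y\kappa\ne0$. The map $(H,K,G)$ is dominant on $D^\circ$, because $X_H$ is transversal to $D$.

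Let $\mathcal Y$ be the normalization of $\bbC^3$ in the function field of $\mX$. The map $(H,K,G)$ factors as $\mX^\circ\to\mathcal Y\to\bbC^3$. The second map is finite, and the first has irreducible general fibres by Bertini's theorem. Since $\mathcal Y$ is irreducible, the image of $D^\circ$ contains a Zariski open subset of it. Consequently there is a non-zero polynomial $\Delta$ such that every component of a level in $\mX^\circ$ with $\Delta(H,K,G)\ne0$ meets $D^\circ$.

The points of the phase space that do not lift to $\mX^\circ$ form a proper algebraic subset. After multiplying $\Delta$ by another polynomial, we may assume that this subset meets each level with $\Delta\ne0$ in complex dimension at most two. Then each real Liouville torus on such a level has a point that lifts to $\mX^\circ$. Join the lift to $D^\circ$ by a path in the level. Along this path $y_1$ continues meromorphically, as a function of the three times, to a curved pole. Since $y_1$ is linear in the entries of $Q$, Lemma~\ref{l2} applies.

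The same argument covers the classical top, $b=0$. Here $\lambda=1$, $\zeta=0$, and the condition $\zeta\ne0$ is dropped. The Euler\,--\,Poisson equations have two-dimensional tori with the flows $X_H,X_K$. The role of $G$ is played by the area integral $I=w_1x_2+w_2x_1+w_3z_2$. Only \eqref{Y} needs to be replaced. From \eqref{WZ},
\[
\begin{aligned}
W&=1-\sigma\xi w_2+\sigma^2(H-\kappa/2)+O(\sigma^3),\\
Z&=-w_2-\sigma^2\,\frac{a^2-Kw_2^2/\kappa}{2w_2}+O(\sigma^3).
\end{aligned}
\]
Hence on $D$
\[
2Iw_2=w_2^2\,(\kappa-2H+K/\kappa)-a^2 .
\]
This is the known curve of poles of the Kovalevskaya top \cite{Le}. If $\kappa$ were constant on an arc of this curve, then $w_2$ and $\xi$ would also be constant, which is impossible. So the pole is again curved, and we have proved the following.

\begin{theorem}\label{t2}
For any $a>b>0$ there is a non-zero polynomial $\Delta$ with the following property. If a motion of the Kovalevskaya top in two fields is dense in a three-dimensional Liouville torus on which $\Delta(H,K,G)\ne0$, then it is not decomposable.

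For the classical top there is a non-zero polynomial $\Delta$ such that no motion whose Euler\,--\,Poisson trajectory is dense in a two-dimensional Liouville torus with $\Delta(H,K,I)\ne0$ is decomposable.
\end{theorem}

Thus Jacobi's representation, valid for the Euler and Lagrange tops, has no analogue for the Kovalevskaya top. Theorem~\ref{t2} makes no claim about resonant tori or about the levels $\Delta=0$.

\section{The equation of the bearing surface}\label{s4}

We return to $\nn$. From now on the integral constants lie in one of the cameras and $m\ell\ne0$. As in \cite{KS15}, the images of a Liouville torus under the maps $\bo$ and $\bO$ are called the $P$-surface and the $\Pi$-surface.

Put $\rho=\omega_1^2+\omega_2^2$ and $k=r^2m$. From \eqref{sol} and \eqref{id},
\begin{equation}\label{circ}
\rho-k=\frac{r^2u_1}d,\quad \rho+k=\frac{r^2u_2}d,\quad 2r\omega_1=(\rho-k)F_2,\quad 2r\omega_2=(\rho+k)F_1 .
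\end{equation}
The last two relations show that the curves $s_i=\mathrm{const}$ project to the $(\omega_1,\omega_2)$-plane as arcs of circles or lines from two pencils.

Let $\eta=r^2u_1u_2/d$. Then $u_1=\eta/(\rho+k)$, $u_2=\eta/(\rho-k)$, and
\[
\eta^2=(\rho-k)^2(1+mF_2^2)=N,\qquad N=(\rho-k)^2+4k\omega_1^2=(\rho+k)^2-4k\omega_2^2 .
\]
The formula for $\omega_3$ takes the form
\[
-mr\eta\,\omega_3=\omega_1\cdot2m(\rho+k)G_1+\omega_2\cdot2m(\rho-k)G_2 .
\]
The squares of the multipliers of $\omega_1$ and $\omega_2$ are
\[
R_1=\bigl(\ell(\rho+k)-\eta\bigr)^2-A^2(\rho+k)^2,\qquad R_2=B^2(\rho-k)^2-\bigl(\ell(\rho-k)-\eta\bigr)^2 .
\]
Therefore the function
\[
E(\bo,\eta)=\bigl(m^2r^2N\omega_3^2-\omega_1^2R_1-\omega_2^2R_2\bigr)^2-4\omega_1^2\omega_2^2R_1R_2
\]
vanishes on the torus, and so does the polynomial
\begin{equation}\label{E}
\mathcal E(\bo)=E(\bo,\sqrt N)\,E(\bo,-\sqrt N).
\end{equation}
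Giving $\eta$ the weight $2$, we see that $\deg\mathcal E\leqslant24$. The leading term in $\omega_3$ is $(mr)^8N^4\omega_3^8$, so the degree is exactly $24$.

Let us show that $\mathcal E$ is irreducible. In a camera the four roots of $F_i^2G_i^2$ are distinct, so the complex curves $\Gamma_i$ are irreducible. The function field of $\Gamma_1\times\Gamma_2$ has degree $4$ over
\[
\bbC(s_1,s_2,F_1,F_2)=\bbC(\omega_1,\omega_2,\eta).
\]
The latter field has degree $2$ over $\bbC(\omega_1,\omega_2)$, because
\[
N=\bigl((\omega_1+\mathrm i\omega_2)^2+k\bigr)\bigl((\omega_1-\mathrm i\omega_2)^2+k\bigr)
\]
is a product of four distinct linear factors.

The four conjugates $(\pm F_1G_2\pm F_2G_1)/d$ of $\omega_3$ are distinct. Hence $E(\bo,\eta)$, as a polynomial in $\omega_3$, is irreducible over $\bbC(\omega_1,\omega_2,\eta)$. It differs from $E(\bo,-\eta)$, since the part of $\omega_1^2R_1+\omega_2^2R_2$ that is odd in $\eta$ is
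\[
-2\ell\eta\,\bigl[\omega_1^2(\rho+k)-\omega_2^2(\rho-k)\bigr]\ne0 .
\]
So $\mathcal E$ is irreducible over $\bbC(\omega_1,\omega_2)$, and $\omega_1,\omega_2,\omega_3$ generate the whole function field.

A factor of $\mathcal E$ not involving $\omega_3$ would divide a power of $N$. On $N=0$ we have $(\rho-k)^2=-4k\omega_1^2$ and $(\rho+k)^2=4k\omega_2^2$. There the term of $\mathcal E$ free of $\omega_3$ equals
\[
(\omega_1^2R_1-\omega_2^2R_2)^4=\bigl[4k(B^2-A^2)\omega_1^2\omega_2^2\bigr]^4 .
\]
This does not vanish identically on any of the four lines $N=0$, so there is no such factor. Finally, each real torus is Zariski dense in $\Gamma_1\times\Gamma_2$. We arrive at the following statement.

\begin{theorem}\label{t3}
Every $P$-surface lies on the irreducible algebraic surface $\mathcal E=0$ of degree $24$ given by \eqref{E}, and every polynomial vanishing on it is divisible by $\mathcal E$. On the integral manifold the orientation matrix $Q$ is a rational function of $\bo$.
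\end{theorem}

\section{Singular points of the bearing surfaces}\label{s5}

A \emph{singular point} of a bearing surface is a point of the torus at which the map $\bo$ (or $\bO$) has rank less than $2$. We count such points on the torus; two of them may have the same image. A singular point is a \emph{Whitney umbrella} if in suitable local coordinates the map is $(x,y)\mapsto(x,xy,y^2)$.

We use Whitney's criterion \cite{Wh,GG}. Suppose that some entry of the Jacobi matrix is non-zero at a singular point. The point is an umbrella if and only if the two $2\times2$ minors containing this entry have independent differentials. This condition means transversality to the set of matrices of rank one, so the Jacobi matrix may first be multiplied by any smooth invertible matrix.

By \eqref{part}, $Q'\bo=(-rF_2,\ rF_1,\ -2S)/2d$. Differentiate this by the rule
\[
Q'\partial_i\bo=\partial_i(Q'\bo)-\partial_i\chi\;(0,0,1)\times Q'\bo
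\]
and use \eqref{id}--\eqref{part}. The result is
\begin{equation}\label{jac}
Q'\partial_1\bo=(0,\ -\varepsilon_1,\ a\alpha_2),\qquad Q'\partial_2\bo=(-\varepsilon_2,\ 0,\ -b\beta_1),
\end{equation}
where
\[
\begin{aligned}
\varepsilon_1&=\frac{ru_2G_1}{2d},&\qquad 2d^2a\alpha_2&=(s_1s_2-a^2)F_1F_2-\Psi G_1G_2,\\
\varepsilon_2&=\frac{ru_1G_2}{2d},& 2d^2b\beta_1&=\Psi G_1G_2-(s_1s_2-b^2)F_1F_2 .
\end{aligned}
\]
These formulas extend analytically to $s_1=\infty$. Up to non-zero constants, the three minors are $\varepsilon_1\varepsilon_2$, $\varepsilon_1\beta_1$ and $\varepsilon_2\alpha_2$.

For $m>0$ we have $|u_2|\geqslant1$, and $u_1$ has zeros exactly when $\ell\geqslant A$. For $m<0$ we have $|u_1|\geqslant1$, and $u_2$ has zeros exactly when $\ell\leqslant B$. Introduce the constants
\[
(C,\mu,\nu)=\begin{cases}(B,\ \ell^2-B^2,\ \ell^2-A^2),&m>0,\\ (A,\ A^2-\ell^2,\ B^2-\ell^2),&m<0,\end{cases}
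\]
and suppose that $\nu\ne0$. Then $u_1u_2$ has zeros if and only if $\nu>0$. Note that $\mu-\nu=A^2-B^2>0$.

Consider first the points with $u_1u_2\ne0$. A singular point must have $G_1G_2=0$. If $G_1=0$, then $s_1s_2\ne a^2$ and $F_1\ne0$, so $\alpha_2$ vanishes only together with $F_2$. If $G_2=0$, then $s_1s_2\ne b^2$ and $F_2\ne0$, so $\beta_1$ vanishes only together with $F_1$; in particular, it does not vanish at $s_1=\infty$. Thus the singular points are given by
\begin{equation}\label{vert}
G_1=G_2=0,\qquad\text{or}\qquad G_1=F_2=0,\qquad\text{or}\qquad F_1=G_2=0 .
\end{equation}
We call them \emph{vertex points}, since they lie over vertices of the rectangle in which $(s_1,s_2)$ oscillates. For $\nu\ne0$ all points \eqref{vert} satisfy $u_1u_2\ne0$.

At a vertex point the two vanishing radicals are local coordinates. In the three cases \eqref{vert} the entries $\alpha_2$, $\varepsilon_2$, $\varepsilon_1$, respectively, are non-zero. Up to non-vanishing factors the corresponding minors are $(\varepsilon_1,\varepsilon_2)$, $(\varepsilon_1,\alpha_2)$ and $(\varepsilon_2,\beta_1)$. In each case their differentials are independent, so all vertex points are umbrellas. Four points lie over each vertex. By Table~1, the integral manifold has $12$ vertex points in the camera I and $16$ in each of the other cameras.

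Now let $\nu>0$. The set $u_1u_2=0$ consists of four copies of the real curve $\Gamma_2$ if $m>0$, and of four copies of $\Gamma_1$ if $m<0$. By \eqref{circ}, $\omega_1$ and $\omega_2$ are constant on each copy. So the $P$-surface contains straight segments parallel to the $\omega_3$-axis.

On a copy, one $\varepsilon_i$ vanishes and the other does not. By \eqref{jac}, the singular points are the critical points of $\omega_3$ restricted to the copy. To find them put $y=1/u_2$ for $m>0$ and $y=-1/u_1$ for $m<0$. In both cases \eqref{sol} gives
\begin{equation}\label{ell}
\sqrt{|m|}\,\omega_3=Y_1+Y_2,\qquad Y_1^2=\nu(1-y^2),\qquad \mu Y_2^2=C^2-(\mu y-\ell)^2 .
\end{equation}
Here $Y_1$ vanishes with the variable radical $F_i$, and $Y_2$ with the variable radical $G_i$. The variable $y$ runs over the segment
\[
\mathcal I=[-1,1]\cap\bigl[(\ell-C)/\mu,\ (\ell+C)/\mu\bigr].
\]

Over an end of $\mathcal I$ the vanishing $Y_j$ is a local coordinate, and $\omega_3$ is not critical. Inside $\mathcal I$ the critical points satisfy $\nu y/Y_1+(\mu y-\ell)/Y_2=0$. Since $\ell>0$, this excludes $y=0$ and $y=y_0:=\ell/\mu$. Put
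\[
g(y)=\mu\nu\Bigl[\frac{Y_1^2}{\nu^2y^2}-\frac{Y_2^2}{(\mu y-\ell)^2}\Bigr]=\frac\mu{y^2}-\frac{\nu C^2}{(\mu y-\ell)^2}-(\mu-\nu).
\]
Each root of $g$ inside $\mathcal I$ gives exactly two critical points $\pm(Y_1,Y_2)$, and there are no others. They are non-degenerate exactly when the root is simple.

At such a point the variable radical $G_i$ is non-zero. So the vanishing $\varepsilon_i$ has a non-zero differential, which annihilates the tangent of the copy. The other minor is proportional to the derivative of $\omega_3$ along the copy. Hence the point is an umbrella exactly when the root is simple. If $g$ has $n$ roots in $\mathcal I$, we obtain $8n$ singular points on the integral manifold.

Let us find $n$. The function $g$ tends to $+\infty$ at $0$, to $-\infty$ at $y_0$, and to $-(\mu-\nu)<0$ at infinity. Put $c=(\nu C^2)^{1/3}$. The equation $g'=0$ is equivalent to $\mu y-\ell=cy$. It has no root if $\mu=c$, and otherwise has the single root
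\[
y_*=\frac\ell{\mu-c},\qquad g(y_*)=\frac{(\mu-c)^3}{\ell^2}-(A^2-B^2).
\]
For $\mu<c$ this is a minimum on $(-\infty,0)$. For $\mu>c$ it is a maximum on $(y_0,\infty)$.

It follows that $g$ always has one simple root $y_1<0$ and one simple root $y_2\in(0,y_0)$. It has two more simple roots $y_3<y_*<y_4$ exactly when $\mu>c$ and $g(y_*)>0$. It is positive precisely on $(y_1,y_2)$ and, when these roots exist, on $(y_3,y_4)$.

The first expression for $g$ shows that $g>0$ at an end of $\mathcal I$ of type $G$, and $g<0$ at an end of type $F$ (with $g(y_0)=-\infty$). The $G$-ends lie on opposite sides of $y_0$. Since $y_0>0$, a single $F$-end can only be the right end $y=1$.

If the right end is $y=1$, then $y_2\in\mathcal I$. The roots $y_3,y_4$ then either both lie in $\mathcal I$ or neither does. They lie in $\mathcal I$ exactly when $y_0<y_*<1$ and $g(y_*)>0$, that is, when $\delta>0$, where
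\begin{equation}\label{delta}
\delta=\mu-(\nu C^2)^{1/3}-\max\Bigl\{\ell,\ \bigl(\ell^2(A^2-B^2)\bigr)^{1/3}\Bigr\}.
\end{equation}
A double root inside $\mathcal I$ occurs only for $\delta=0$. For $\delta\ne0$ there are three cases, according to the ends for $s_2$ when $m>0$ and for $s_1$ when $m<0$:
\begin{itemize}
\item ends $GG$: the roots in $\mathcal I$ are $y_2,y_3$, and $n=2$;
\item ends $FG$: the root $y_1$ lies outside $\mathcal I$, and $n=2+\operatorname{sgn}\delta$;
\item ends $FF$: the root $y_1$ lies inside $\mathcal I$, and $n=3+\operatorname{sgn}\delta$.
\end{itemize}

Changing the signs of two radicals changes only the signs of components of $\bo$, and these changes permute the tori transitively. So the singular points are shared equally among the tori. Adding the vertex points to the $8n$ points just found and dividing by the number of tori, we obtain the classification.

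\begin{theorem}\label{t4}
Let $\nu\ne0$, and let $\delta\ne0$ if $\nu>0$. Then all singular points of the $P$-surface are Whitney umbrellas. They are the vertex points \eqref{vert} and, for $\nu>0$, the critical points of \eqref{ell}. Their number on each Liouville torus is given in Table~2.
\end{theorem}

\begin{center}
\begin{tabular}{|c|c|c|c|}
\multicolumn{4}{r}{\small Table 2}\\\hline
Camera&$\nu<0$&$\nu>0,\ \delta<0$&$\nu>0,\ \delta>0$\\\hline
I$_\pm$&12&20&36\\\hline
II$_+$&8&\multicolumn{2}{c|}{16}\\\hline
II$_-$&8&12&20\\\hline
III&8&\multicolumn{2}{c|}{16}\\\hline
IV$_+$&--&\multicolumn{2}{c|}{8}\\\hline
IV$_-$&4&8&12\\\hline
V&4&\multicolumn{2}{c|}{8}\\\hline
VI&--&\multicolumn{2}{c|}{8}\\\hline
\end{tabular}
\end{center}

Every entry occurs for suitable $a,b$. In IV$_+$ and VI the inequality $\nu>0$ always holds. For the other cameras it suffices to move slightly to either side of the curve $\nu=0$, on which $\delta$ has the sign of $A^2-B^2-\ell$. For $m>0$ this curve is $\ell=A$, and we take $(A,B)$ equal to $(1,0.5)$ and $(2,1.2)$ in I$_+$, and to $(3,1)$ in II$_+$. For $m<0$ the curve is $\ell=B$, and we take
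\[
\begin{gathered}
\text{I}_-:\ (1.1,1),\ (1.9,1);\qquad \text{II}_-:\ (0.6,0.45),\ (1,0.25);\qquad \text{III}:\ (3,1);\\
\text{IV}_-:\ (0.2,0.1),\ (0.5,0.1);\qquad \text{V}:\ (2,0.25).
\end{gathered}
\]

The number of singular points does not change under diffeomorphisms of the torus and of the space. Thus the type of the $P$-surface changes on the curves $\nu=0$ and, in the cameras I, II$_-$ and IV$_-$, on the curves $\delta=0$, although the phase topology stays the same there. The six cameras give fifteen different pairs of a camera and a number of umbrellas.

We turn to the $\Pi$-surface and consider the points with finite $s_1$. We have
\[
Q^T\partial_i\bO=\partial_i\bo+\bo_{(i)}\times\bo ,
\]
and by \eqref{part}
\[
4d^2\,Q'(\bo_{(1)}\times\bo_{(2)})=(-rF_1S,\ rF_2S,\ r^2F_1F_2).
\]
Together with \eqref{jac} this gives
\[
\begin{aligned}
4d^2\,{Q''}^{T}\partial_1\bO&=\bigl(-rF_1S,\ r(2J_2-F_2S),\ V_2\bigr),\\
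4d^2\,{Q''}^{T}\partial_2\bO&=\bigl(r(2J_1-F_1S),\ -rF_2S,\ V_2\bigr),
\end{aligned}
\]
where
\[
J_1=F_1S-du_1G_2,\quad J_2=F_2S-du_2G_1,\quad V_2=(2s_1s_2-p^2)F_1F_2-2\Psi G_1G_2 .
\]
By \eqref{id}, the three minors are $2r^2dV_1$, $-2rJ_1V_2$ and $2rJ_2V_2$, with
\[
V_1=(u_2G_1^2+u_1G_2^2)F_1F_2+2dG_1G_2 .
\]
If $J_1=J_2=0$, the two vectors coincide. So a point is singular exactly when $J_1=J_2=0$ or $V_1=V_2=0$.

The pair $J_1,J_2$ is linear in $G_1,G_2$, with determinant $d^2(u_1u_2+2)$ by \eqref{id}. The pair $V_1,V_2$ is linear in $F_1F_2$ and $G_1G_2$, with determinant $-2\Lambda$, where
\[
\Lambda=d\,(2s_1s_2-p^2)+\Psi\,(u_2G_1^2+u_1G_2^2).
\]
Thus the vertex points are singular, and they are the only singular points where $(u_1u_2+2)\Lambda\ne0$.

Suppose that this inequality holds at a vertex point. If $G_1=G_2=0$, then $V_2=-d^2F_1F_2\ne0$, and the differentials of $J_1,J_2$ are independent. If $G_1=F_2=0$, then $F_1S\ne0$ and $J_2=0$, so $J_1\ne0$. The functions $F_1F_2$ and $G_1G_2$ are local coordinates there, so the differentials of $V_1$ and $J_1V_2$ are independent. The case $F_1=G_2=0$ is the same with the entry $F_2S$ and the minors $V_1$, $J_2V_2$. This proves the last statement.

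\begin{theorem}\label{t5}
For finite $s_1$, the singular points of the $\Pi$-surface are the vertex points \eqref{vert}, the solutions of $J_1=J_2=0$ with $u_1u_2=-2$, and the solutions of $V_1=V_2=0$ with $\Lambda=0$. A vertex point at which $(u_1u_2+2)\Lambda\ne0$ is a Whitney umbrella.
\end{theorem}

In particular, in every camera both maps $\bo$ and $\bO$ have at least four singular points on each torus, so neither is ever an immersion. We have not determined how many solutions the two additional systems in Theorem~\ref{t5} have, so the analogue of Table~2 for the $\Pi$-surface remains open.

\begin{thebibliography}{99}

\bibitem{Po} L.~Poinsot, Th\'eorie nouvelle de la rotation des corps, J. Math. Pures Appl. 16 (1851) 289--336.

\bibitem{Ja} C.~G.~J. Jacobi, Sur la rotation d'un corps, J. Reine Angew. Math. 39 (1850) 293--350.

\bibitem{Kh64} P.~V. Kharlamov, Kinematic interpretation of the motion of a body with a fixed point, J. Appl. Math. Mech. 28~(3) (1964) 615--621.

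\bibitem{Ga} I.~N. Gashenenko, Angular velocity of the Kovalevskaya top, Regul. Chaotic Dyn. 5~(1) (2000) 107--116.

\bibitem{GS} G.~V. Gorr, E.~K. Shchetinina, On the motion of a heavy rigid body in two special cases of S.\,V.\,Kovalevskaya's solution, Rus. J. Nonlin. Dyn. 14~(1) (2018) 123--138.

\bibitem{RS} A.~G. Reyman, M.~A. Semenov-Tian-Shansky, Lax representation with a spectral parameter for the Kowalewski top and its generalizations, Lett. Math. Phys. 14~(1) (1987) 55--61.

\bibitem{Kh02} M.~P. Kharlamov, One class of solutions with two invariant relations of the problem of motion of the Kowalevski top in double constant field, Mekh. Tverd. Tela 32 (2002) 32--38. arXiv:0803.1028.

\bibitem{KS04} M.~P. Kharlamov, A.~Y. Savushkin, Separation of variables and integral manifolds in one problem of motion of generalized Kowalevski top, Ukrainian Math. Bull. 1~(4) (2004) 569--586. arXiv:0803.0882.

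\bibitem{KS15} I.~I. Kharlamova, A.~Yu. Savushkin, On the geometry of motions in one integrable problem of the rigid body dynamics, J. Geom. Phys. 87 (2015) 266--274. arXiv:1312.6774.

\bibitem{Ku} C.~Kuratowski, Sur une caract\'erisation des alephs, Fund. Math. 38 (1951) 14--17.

\bibitem{La} M.~Laczkovich, A characterization of generalized exponential polynomials in terms of decomposable functions, arXiv:1812.06434.

\bibitem{Ko} S.~Kowalevski, Sur le probl\`eme de la rotation d'un corps solide autour d'un point fixe, Acta Math. 12 (1889) 177--232.

\bibitem{Kh05} M.~P. Kharlamov, Bifurcation diagrams of the Kowalevski top in two constant fields, Regul. Chaotic Dyn. 10~(4) (2005) 381--398. arXiv:0803.0893.

\bibitem{Le} A.~Lesfari, Abelian surfaces and Kowalewski's top, Ann. Sci. \'Ecole Norm. Sup. (4) 21 (1988) 193--223.

\bibitem{Wh} H.~Whitney, The singularities of a smooth $n$-manifold in $(2n-1)$-space, Ann. of Math. 45 (1944) 247--293.

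\bibitem{GG} M.~Golubitsky, V.~Guillemin, Stable mappings and their singularities, Springer, New York, 1973.

\end{thebibliography}
\end{document}
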